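# Geometric Criterion for Linear Resistivity at Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinetic theory predicts that the weakly interacting Hubbard model on the half-filled square lattice has a resistivity linear in temperature down to $T=0$, a result usually attributed to nesting. We determine which two-dimensional bands have this property. For analytic bands with nondegenerate saddle points and a finite collision rate, the exact solution of the linearized Boltzmann equation gives $\rho\asymp U^2T$ if and only if the Fermi surface consists of straight lines obeying a finite commensurability condition. Straight lines that violate the condition give a different law, $\rho\asymp U^2T/\ln(1/T)$. Any curved arc forces $\rho\lesssim U^2T^{3/2}$, or $\rho\lesssim U^2T^2\ln(1/T)$ in the absence of saddle points. Perfect nesting is therefore not sufficient for linear resistivity, and particle-hole symmetry is not necessary. The triangular lattice at van Hove filling is linear, while the half-filled square lattice with unequal hoppings is not.

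---

A resistivity that stays linear in $T$ at low temperature is the defining feature of a strange metal, and is often read as a sign of strong correlations. Cold atoms allow this reading to be tested without phonons or impurities, and linear resistivity has been measured in a Fermi-Hubbard gas [1].

Kiely and Mueller showed that similar behavior appears at weak coupling [2,3]. Their variational solution of the square-lattice Boltzmann equation is linear at high temperature. At half filling it remains linear down to $T=0$, which they attributed to nesting. Buhmann had earlier found this law numerically and explained it by counting umklapp processes on flat segments, leaving partly flat Fermi surfaces to case-by-case simulation [4]. The Kubo bubble is also linear at half filling [5], and the association of nesting with linear scattering rates is older [6]. A trial function, however, bounds $\rho$ only from above, and slowly relaxing carriers can short-circuit the rest, as Hlubina and Rice stressed [7]. These works do not decide which bands have linear resistivity.

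In this Letter we give a necessary and sufficient condition. Our lower bounds on $\rho$ hold against every deviation from equilibrium, so they involve no ansatz. The half-filled square lattice becomes one case of a classification that also contains a $T/\ln(1/T)$ law.

Consider the Hubbard model on any two-dimensional Bravais lattice,
$$
\mathcal H=\sum_{k\sigma}\epsilon_k c^\dagger_{k\sigma}c_{k\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow},
$$
with $\epsilon_k$ real analytic and even. We set $\hbar$, $k_B$, the charge, the cell area and a hopping energy to one, and write $\beta=1/T$. At fixed chemical potential let $\xi=\epsilon-\mu$ and $v=\nabla\xi$. We assume that the Fermi surface $S=\{\xi=0\}$ satisfies two conditions:

- Every zero of $v$ on $S$ is a nondegenerate saddle point.
- The velocities on $S$ span the plane.

In the Born approximation, the Boltzmann conductivity along a unit vector $\hat n$ is given exactly by the variational principle [8]
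$$
\frac1\rho=\frac{16\pi T}{U^2}\sup_\phi\frac{J(\phi)^2}{D(\phi)},\qquad
J(\phi)=\int dk\,[-f'(\xi)]\,\hat n\!\cdot\! v\,\phi,\qquad
D(\phi)=\int\delta(\Phi)\,W\,(\Delta\phi)^2 .\tag{1}
$$
Here $f$ is the Fermi function, $\phi$ ranges over all square-integrable functions, and
$$
\Delta\phi=\phi_1+\phi_2-\phi_3-\phi_4,\qquad \Phi=\Delta\xi,\qquad W=\prod_{i=1}^4\frac1{2\cosh(\beta\xi_i/2)} .
$$
Collision integrals run over $k_1,k_2,k_3$, with $k_4=k_1+k_2-k_3$ on the Brillouin torus, so umklapp is included. The quantity $\Gamma_\infty=\int\delta(\Phi)$ is proportional to the infinite-temperature collision rate. Constants implied by $\lesssim$ and $\asymp$ are independent of $T$ and $U$.

By analyticity, $S$ is a finite union of closed curves. Each is either a straight line on the torus or has finitely many points of zero curvature. Call $S$ *straight* if all are lines. The lines then have at least two directions, $S$ is connected, and its crossings are the saddle points. To each line $L$ attach the vector
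$$
m_L=\int_L\frac{v}{|v|}\,ds ,
$$
which is proportional to the current produced by raising the chemical potential on $L$ alone.

Call a function $\alpha$ on the set of lines *additive* if
$$
\alpha_{L_1}+\alpha_{L_2}=\alpha_{L_3}+\alpha_{L_4}
$$
whenever four parallel lines satisfy $L_1+L_2=L_3+L_4$ as subsets of the torus. Call $S$ *balanced* along $\hat n$ if $\sum_L\alpha_L\,\hat n\cdot m_L=0$ for every additive $\alpha$. Checking this is a finite problem in linear algebra.

**Theorem.**

**(a)** *If $S$ is straight and balanced, then $\rho\asymp U^2T$ for all $0<T<\infty$.*

**(b)** *If $S$ is straight and unbalanced, and $\Gamma_\infty<\infty$, then $\rho\asymp U^2T/\ln(1/T)$ as $T\to0$.*

**(c)** *If $S$ is not straight, then $\rho\lesssim U^2T^{3/2}$ as $T\to0$. If in addition $S$ contains no saddle point, then $\rho\lesssim U^2T^2\ln(1/T)$.*

The physical picture is as follows. Collisions among parallel lines occur at a rate of order $T$, and a curved arc short-circuits them. They also conserve every additive combination of the line populations, much like the approximate conservation laws of one-dimensional metals [9]. If such a combination carries current, it must decay by moving particles between crossing lines. A particle does this by diffusing through the logarithmically many velocity scales between $1$ and $\sqrt T$ near a saddle point, which produces the logarithm in (b).

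Three examples show what the criterion adds.

*Triangular lattice.* For $\epsilon=-2t[\cos k_1+\cos k_2+\cos(k_1+k_2)]$ and $\mu=2t$,
$$
\xi=-8t\cos\frac{k_1}2\cos\frac{k_2}2\cos\frac{k_1+k_2}2 .
$$
Each of the three lines is its own image under $k\to-k$, so $m_L=0$. Hence $\rho\asymp U^2T$, although the band has no particle-hole symmetry. The same argument covers the lines $k_x\pm k_y=\pi$ of the half-filled square lattice.

*Unequal hoppings.* For $\epsilon=-2t_x\cos k_x-2t_y\cos k_y$ and $\mu=0$, nesting is perfect: $\xi_{k+(\pi,\pi)}=-\xi_k$. If $t_x\ne t_y$ are both positive, however, $S$ is curved and has no saddle point. Hence $\rho\lesssim U^2T^2\ln(1/T)$.

*Second-neighbor hopping.* For $\epsilon=-2t(\cos k_x+\cos k_y)-4t'\cos k_x\cos k_y$ with $|t'|>t/2>0$ and $\mu=t^2/t'$,
$$
\xi=-4t'(\cos k_x-\cos a)(\cos k_y-\cos a),\qquad \cos a=-t/2t' .
$$
The Fermi surface consists of the four lines $k_x=\pm a$ and $k_y=\pm a$. Since $4a\not\equiv0 \pmod{2\pi}$, every $\alpha$ is additive, while $|m_L|=|4a-2\pi|\ne0$. We check below that $\Gamma_\infty<\infty$. Hence $\rho\asymp U^2T/\ln(1/T)$ in every direction, although $S$ is entirely flat.

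We now prove the theorem, beginning with the upper bounds on $\rho$. The first step removes the energy delta function. Take $T\le1$ and put $s^2=T+\sum_i|v_i|^2$. Note that $\nabla\Phi=(v_1-v_4,\,v_2-v_4,\,v_4-v_3)$, so $|\nabla\Phi|\asymp\max_{ij}|v_i-v_j|$.

**Lemma 1.** *Let $\theta\ge0$ be smooth. Any set of collisions on which $(\Delta\phi)^2\lesssim\theta|\nabla\Phi|^2/s^2$ contributes $\lesssim\int W(\beta\theta+|\nabla\theta|/s)$ to $D(\phi)$.*

*Proof.* Put $G=W\theta/s^2$. Approximate $\delta$ by the derivative of a smooth step with values in $[-\frac12,\frac12]$. Fatou's lemma and integration by parts give
$$
\int\delta(\Phi)\,G|\nabla\Phi|^2\le\frac12\int|\nabla\cdot(G\nabla\Phi)| .\tag{2}
$$
Now use $|\nabla W|\lesssim\beta sW$, $|\nabla s|\lesssim1$, $|\nabla\Phi|\lesssim s$, $|\nabla^2\Phi|\lesssim 1$ and $s^{-2}\le\beta$. ∎

The remaining integrals are volumes. Let $S_E=\{|\xi|\le E\}$, and let $V_\theta(E)$ be the integral of $\theta$ over configurations with all four momenta in $S_E$. Since $W\le e^{-\beta\max|\xi_i|/2}$,
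$$
\int W\theta\le\frac\beta2\int_0^\infty dE\,e^{-\beta E/2}\,V_\theta(\max(E,T)).\tag{3}
$$
It suffices to estimate $V_\theta$ for $T\le E\le E_0$, with $E_0$ small and fixed. For $E>E_0$ each estimate below follows from $V_\theta\lesssim\sup\theta$.

*Proof of (c).* Only finitely many directions occur as normals to $S$ at points of zero curvature, or as normals to a branch at a saddle. A curved arc has a whole interval of normals. We can therefore choose a regular point of $S$ whose velocity $v_0$ avoids those directions and has $\hat n\cdot v_0\neq0$. Choose small closed intervals of unoriented directions $\mathcal I\subset\operatorname{int}\mathcal I'$ about $v_0$, also avoiding them.

Take $\phi=F(v)$, with $F\ge0$ a narrow smooth bump at $v_0$. Then $J(\phi)$ has a nonzero limit as $T\to0$. Also $(\Delta\phi)^2\lesssim|\nabla\Phi|^2\sum_i\chi(v_i)$ for a slightly wider bump $\chi$. By Lemma 1, Eq. (3) and symmetry, we need the volume $V(E)$ of configurations in $S_E$ for which $k_1$ lies within $O(E)$ of an arc with normals in $\mathcal I$.

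Cover $S_E$ by pieces of area $O(E)$, of two kinds.

- *Aligned* pieces are $O(E)$ neighborhoods of finitely many short arcs with normals in $\mathcal I'$. These arcs have nonzero curvature.
- *Transverse* pieces are $O(E/r)$ neighborhoods of arcs of length $O(r)$ with normals outside $\mathcal I'$. Away from saddles $r=1$. Near a saddle, the Morse lemma gives $O(1)$ such pieces for each dyadic distance $r$ between $\sqrt E$ and $1$.

Suppose one of $k_2,k_3,k_4$ lies in a transverse piece, and pick the one with the largest $r$. Fix the other two momenta, each of which ranges over an area $\lesssim E[1+\ln(r/\sqrt E)]$. Then $k_1$ is confined to the intersection of two transverse strips, of area $\lesssim E^2/r$. The total is
$$
\lesssim\sum_r\frac{E^4}{r}\,[1+\ln(r/\sqrt E)]^2\lesssim E^{7/2}.
$$
Without saddles, only $r=1$ occurs and $|S_E|\lesssim E$, so the total is $\lesssim E^4$.

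If all four momenta lie in aligned pieces, we use the standard overlap estimate for curved arcs [10]. Write a piece $P$ as $|y-y_0(x)|\lesssim E$ with $|y_0''|\gtrsim1$. The derivative of $y_0(x)-y_0(x-q_x)$ has magnitude $\gtrsim|q_x|$, and $P$ meets $P+q$ only if $|q|\lesssim|q_x|+E$. Therefore
$$
|P\cap(P+q)|\lesssim \frac{E^2}{E+|q|}.
$$
By the Cauchy–Schwarz inequality, the volume is $\lesssim\int d^2q\,E^4/(E+|q|)^2\lesssim E^4\ln(1/E)$.

Thus $D(\phi)\lesssim T^{5/2}$ in general, and $D(\phi)\lesssim T^3\ln(1/T)$ without saddles. Equation (1) gives (c). ∎

From here on $S$ is straight. Let $S_E^L$ be the part of $S_E$ whose nearest line is $L$. Near a crossing of $L$ and $L'$ we can write
$$
\xi=p\,p'\,h(p,p'),\qquad h(0,0)=1,\tag{4}
$$
where $h$ is analytic and $p,p'$ are a common multiple of the signed distances to $L,L'$. There $|v|\asymp|p|+|p'|$.

Divide each $S_E^L$ into pieces on which $r\le\max(|v|,\sqrt E)<2r$, with $r/\sqrt E$ a power of two. There are $O(\ln(1/E))$ pieces. By Eq. (4), each lies in $O(1)$ rectangles of length $O(r)$ along $L$ and width $O(E/r)$. On such a piece the component of $v$ along $L$ is $O(E/r)$.

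For two pieces define $\kappa=r_{\max}/r_{\min}$ if their lines are parallel, and $\kappa=rr'/E$ otherwise. In both cases $\kappa\ge r_{\max}/r_{\min}$. Comparing the rectangles shows that either piece meets any translate or inverted translate of the other in an area $\lesssim E/\kappa$. Their velocities obey $|v\times v'|\lesssim E\kappa$.

For four pieces let $\kappa_*$ be the largest pairwise $\kappa$. Fixing the two momenta outside the extremal pair gives
$$
\text{volume of configurations in the four pieces}\lesssim E^3/\kappa_* .\tag{5}
$$
Given one piece, there are $O(j^3)$ choices of the other three with $\kappa_*\le2^j$, for $j\ge1$.

*Upper bound in (a).* Take $\phi=\hat n\cdot v$ and $\theta=s^2$. Summing Eq. (5), with $r$ the largest of the four scales, gives
$$
V_\theta\lesssim E^3\sum_r r^2\sum_j j^32^{-j}\lesssim E^3 .
$$
Hence $D\lesssim T^2$ and $J\gtrsim1$ for $T\le1$. For $T\ge1$, Eq. (2) with $G=1$ gives $D\lesssim1$, while $J\gtrsim\beta$. In both ranges $\rho\lesssim U^2T$. ∎

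*Upper bound in (b).* Choose an additive $\alpha$ with $\sum_L\alpha_L\hat n\cdot m_L\ne0$. Put $E_*=T^{9/10}$, $r_*=T^{2/5}$ and $\ell=\ln(1/r_*)$. Take
$$
\phi=\alpha_L\,g(|v|)\ \text{ on }S_{E_*}^L,\qquad g(r)=\ell^{-1}\max\{0,\ln(r/r_*)\},
$$
and $\phi=0$ elsewhere. By the coarea formula and dominated convergence, $J(\phi)\to\sum_L\alpha_L\hat n\cdot m_L$.

Collisions with a momentum outside $S_{E_*}$ contribute $\lesssim\Gamma_\infty e^{-\beta E_*/2}$, which is negligible. This is the only use of $\Gamma_\infty<\infty$. For the other collisions we claim that Lemma 1 applies with
$$
\theta=\ell^{-2}\Theta^{1/4},\qquad
\Theta=\sum_{i,j}\left[\frac{T+|v_i|^2}{T+|v_j|^2}+\frac{|v_i\times v_j|^2}{T^2}\right].
$$
We may assume that the largest speed $v_{\max}$ exceeds $r_*$, since otherwise $\Delta\phi=0$. Then $s\asymp v_{\max}$.

If the smallest speed satisfies $v_{\min}\le r_*/2$, then $|\nabla\Phi|\gtrsim s$ and every $|\phi_i|\lesssim\ell^{-1}\ln\Theta$. The claim follows.

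Otherwise each $k_i$ is within $O(T^{1/2})$ of its line $L_i$, and $v_i$ is within an angle $O(T^{1/10})$ of the normal. If two of the lines are not parallel, then $|\nabla\Phi|\gtrsim s$ and $\Theta\gtrsim T^{-2/5}$. Hence $\theta\gtrsim1$, and the claim follows because $\phi$ is bounded.

If all four lines are parallel, momentum conservation forces $L_1+L_2=L_3+L_4$. Then $\Delta\alpha=0$, so only differences of $g$ enter $\Delta\phi$. Using $\ln y\le(1-1/y)(1+\ln y)$ for $y\geq1$, we get
$$
|\Delta\phi|\lesssim\ell^{-1}\ln\frac{v_{\max}}{v_{\min}}\lesssim\ell^{-1}\frac{|\nabla\Phi|}{s}\ln\Theta ,
$$
which completes the claim.

Since $s\ge\sqrt T$, differentiation gives $|\nabla\theta|\lesssim\beta s\theta$. On four pieces at energy $E\ge T$ we have $\Theta\lesssim(E/T)^2\kappa_*^2$. There are $O(\ell)$ choices for the first piece, so Eq. (5) yields
$$
V_\theta\lesssim\ell^{-2}\,\ell\,E^3(E/T)^{1/2}\sum_jj^32^{-j/2}.
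$$
Hence $D\lesssim T^2/\ell$ and $\rho\lesssim U^2T/\ln(1/T)$. ∎

The lower bounds on $\rho$ require control of every $\phi$. The next lemma says that a distribution which dissipates little is locally close to equilibrium. It combines the compactness method of Grad [11] with a local version of Spohn's classification of collision invariants [12].

**Lemma 2.** *Let $\eta_0$ be a smooth dispersion on an open subset $O$ of a plane, cylinder or torus. Let $K\subset O$ be compact, and let $A\subset O$ be an open disk on which the Hessian of $\eta_0$ is invertible. For a dispersion $\eta$, let $d(\phi)$ be the integral of $\delta(\Delta\eta)(\Delta\phi)^2$ over collisions with $z_1,z_3\in O$ and $z_2,z_4\in A$.*

*Then, uniformly for $\eta$ in some $C^\infty$ neighborhood of $\eta_0$, every $\phi$ satisfies*
$$
\|\phi-I\|^2_{L^2(K)}\lesssim d(\phi)
$$
*for some function $I$, defined near $K$, with $\nabla I=B+\gamma\nabla\eta$ and constant $B,\gamma$.*

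*Proof.* In this proof $v=\nabla\eta_0$. Shrink $A$ so that $v$ is injective on it. Choose a smoothly bounded compact set $\Omega\subset O$ containing $K\cup\bar A$ in its interior. Keep only collisions with $z_3=z_1-q$ and $z_4=z_2+q$ for which the segment from $z_1$ to $z_3$ lies in $\Omega$.

The functions $I$ on $\Omega$ satisfy $\Delta I=0$ on these collisions. They form a finite-dimensional space that varies continuously with $\eta$. If the lemma fails, there are therefore $\eta_n\to\eta_0$ and unit vectors $\phi_n\in L^2(\Omega)$, orthogonal to these spaces, with restricted dissipation $d_n(\phi_n)\to0$.

Given $z_1\in\Omega$, choose $z_2\in A$ with $v_2\ne v_1$. If $z_1$ is on the boundary, also arrange that the perpendicular to $v_1-v_2$ is not tangent to $\partial\Omega$. This is possible because $v(A)$ is open. Energy conservation reads $(v_1-v_2)\cdot q=O(|q|^2)$. The implicit function theorem gives solutions with arbitrarily small $q\neq0$, nearly perpendicular to $v_1-v_2$, and with $z_3$ in the interior of $\Omega$. For these, $v_2,v_3,v_4$ are pairwise distinct.

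Multiply the identity $\phi_1=\Delta\phi-\phi_2+\phi_3+\phi_4$ by $\delta(\Delta\eta_n)$ and by a smooth bump near such a collision. Integrate at fixed $z_1$.

- The coefficient of $\phi_n(z_1)$ is smooth and bounded below near the chosen point.
- The $\Delta\phi_n$ term tends to zero in $L^2$.
- In each remaining term, the delta function can be integrated against the one remaining free momentum, because the two relevant velocities differ. These terms are integral operators with uniformly smooth kernels.

Finitely many such neighborhoods cover $\Omega$. A subsequence of $\phi_n$ therefore converges in $L^2(\Omega)$ to a smooth $\phi$ of norm one. The same kernel bounds show that $\Delta\phi=0$ on all the collisions just constructed.

Letting $q\to0$ gives $\nabla\phi(z_1)-\nabla\phi(z_2)\parallel v_1-v_2$ whenever $z_2\in A$ and $v_1\neq v_2$. On $A$, the map $v\mapsto\nabla\phi$ thus takes every triangle to one with parallel sides. It follows that $\nabla\phi=B+\gamma v$ there.

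For a general $z_1$, the vector $\nabla\phi(z_1)-B-\gamma v_1$ is parallel to $v_1-v_2$ for an open set of $v_2$, so it vanishes. Thus $\phi$ is one of the functions $I$, contradicting orthogonality. ∎

We apply the lemma one energy shell at a time. Define $J_E=\int_{S_E}\hat n\cdot v\,\phi\,dk$. Let $D_E$ be the integral of $\delta(\Phi)(\Delta\phi)^2$ over collisions with
$$
|\xi_1|,|\xi_3|<3E/2,\qquad |\xi_2|,|\xi_4|<E/4 .
$$

**Lemma 3.** *For straight $S$, all $\phi$ and all $E>0$, we have $J_E^2\lesssim\Lambda(E)D_E$. Here $\Lambda(E)=\ln(2+1/E)$ in general, and $\Lambda=1$ if $S$ is balanced.*

*Lower bounds in (a) and (b), given Lemma 3.* On the collisions defining $D_E$ we have $W\ge e^{-7\beta E/4}/16$. Also $J=\int_0^\infty f''(E)J_E\,dE$, with $0\le f''(E)\le\beta^2e^{-\beta E}$. Therefore
$$
|J|\lesssim\sqrt D\int_0^\infty\beta^2e^{-\beta E/8}\sqrt{\Lambda(E)}\,dE\lesssim\beta\sqrt{\Lambda(T)D}.
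$$
Equation (1) gives $\rho\gtrsim U^2T/\Lambda(T)$ at every temperature. ∎

*Proof of Lemma 3.* Note first that $J_E$ and $D_E$ are unchanged by adding a constant or a multiple of $\xi$ to $\phi$. Indeed, $v$ and $\xi v$, restricted to $S_E$, are gradients of Lipschitz functions on the torus.

*Step 1: large $E$.* Fix $E'>0$ and let $E\in[E',5E'/4]$. Apply Lemma 2 on the torus with $K=S_{5E'/4}$, $O=\{|\xi|<3E'/2\}$ and $A$ a small disk around a crossing. Since $S$ contains closed lines in two directions, single-valuedness of $I$ forces $B=0$. So $I-\gamma\xi$ is locally constant.

A component $Y$ of $S_E$ that misses $S$ has $\int_Yv=0$, because $1_Y(E-|\xi|)$ is Lipschitz with gradient $\pm1_Yv$. The single component containing $S$ then also has $\int v=0$. Hence $J_E(I)=0$ and $J_E^2\lesssim D_E$.

Finitely many such intervals cover $[E_0,\max|\xi|]$ for any $E_0>0$. Beyond this range $J_E$ is constant and $D_E$ is nondecreasing. It remains to treat small $E$. Put $\eta=\xi/E$ and $d=D_E/E^2$.

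*Step 2: cells.* Near a line $L$, use the arclength $b$ and the signed distance $Ex$ from $L$. As $E\to0$, $\eta$ tends smoothly to $x\,u_L(b)$. The analytic function $u_L$ is nonconstant, since it changes sign at crossings. Apply Lemma 2 on the cylinder with
$$
K=\{|x|\le R,\ |xu_L|\le1.2\},\qquad O=\{|x|<R+1,\ |xu_L|<1.4\},
$$
and $A$ a small disk around a point with $x=0$ and $u_L'\ne0$. Periodicity in $b$ excludes a term linear in $b$, so the fit on this *strip* is
$$
I_L=\alpha_L+B_Lx+\gamma_L\eta .
$$

Near a crossing, rescale Eq. (4) by
$$
p=E\lambda_mx,\qquad p'=y/\lambda_m,\qquad\lambda_m=2^m\lambda_0,\qquad 0\le m\le M,
$$
where $M\asymp\ln(1/E)$ is the last index with $\lambda_M\le1/(E\lambda_0)$. For $\lambda_0$ large and fixed, $\eta$ is as close as we please to $xy$, uniformly in $m$ and $E$. Apply Lemma 2 with
$$
K=\{|x|,|y|\le4,\ |xy|\le1.2\},\qquad O=\{|x|,|y|<5,\ |xy|<1.4\},
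$$
and $A$ the disk of radius $0.1$ around $(1,0)$. The fit on this *cell* is
$$
I_m=\alpha_m+B_mx+B_m'y+\gamma_m\eta .
$$
We fix $\lambda_0$ first, then $R$ large, then $E_0$ small.

In each rescaling the area element is $\asymp E$, and all collisions used belong to $D_E$. The disks $A$ at one crossing are disjoint for different $m$. The rescaled dissipations of all strips and cells therefore sum to $O(d)$.

These sets cover $S_E$. Points outside the squares $|p|,|p'|\le1/\lambda_0$ lie in the strips. For a point of $S_E^L$ inside a square, take the smallest $m$ with $|p|\le4E\lambda_m$. If $m>0$, then $|p|>2E\lambda_m$ and $|pp'|\le1.1E$, so $|p'|<1/\lambda_m$. The point thus lies in cell $m$. Moreover $|p|\le|p'|$ gives $\lambda_m\le E^{-1/2}$, so $|v|\lesssim2^{-m}$ on that cell. Points of $S_E^{L'}$ are treated symmetrically, counting from $m=M$.

*Step 3: matching.* Consecutive cells overlap in a rescaled rectangle of fixed size, on which $1,x,y,\eta$ are uniformly linearly independent. Comparing the two fits there gives
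$$
|\alpha_{m+1}-\alpha_m|+|\gamma_{m+1}-\gamma_m|+|\tfrac12B_{m+1}-B_m|+|2B'_{m+1}-B'_m|\lesssim\sqrt{d_m}+\sqrt{d_{m+1}} ,
$$
where $d_m$ is the dissipation of cell $m$.

Likewise, cell $0$ overlaps the strip of $L$, and cell $M$ overlaps the strip of $L'$. Strip fits have no tangential term, so $|B'_0|,|B_M|\lesssim\sqrt d$. The recursion for $B'_m$ contracts as $m$ increases, and that for $B_m$ contracts as $m$ decreases. Hence
$$
|B_m|,\ |B'_m|,\ |B_L|\lesssim\sqrt d,\qquad
|\alpha_m-\alpha_L|+|\gamma_m-\gamma_L|\lesssim\sqrt{(m+1)d},\tag{6}
$$
where the last bound uses Cauchy–Schwarz.

Subtract a constant and a multiple of $\eta$ from $\phi$ so that $\alpha_L=\gamma_L=0$ on one line. Since $S$ is connected, on every line
$$
|\alpha_L|+|\gamma_L|\lesssim\sqrt{Md}.\tag{7}
$$

*Step 4: the current.* Replace $\phi$ by $\alpha_L+\gamma_L\eta$ on each $S_E^L$. By Eq. (6), this changes $J_E$ by
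$$
\lesssim E\sqrt d\,\sum_m2^{-m}\sqrt{m+1}\lesssim E\sqrt d .
$$
Each level curve of $\xi$ in $S_E^L$ consists of one arc per segment of $L$ between crossings. Each arc ends within $O(\sqrt E)$ of those crossings. The integral of the unit normal along an arc is its chord rotated by $90^\circ$, so these integrals sum to $m_L+O(\sqrt E)$. The coarea formula gives
$$
\int_{S_E^L}v=2Em_L+O(E^{3/2}),\qquad\int_{S_E^L}v\,\eta=O(E^{3/2}).
$$
With Eq. (7) and $EM\lesssim1$, we obtain
$$
J_E=2E\sum_L\alpha_L\,\hat n\cdot m_L+O(E\sqrt d).\tag{8}
$$
Equations (7) and (8) prove the lemma with $\Lambda\asymp M$.

*Step 5: balance.* Let four parallel lines satisfy $L_1+L_2=L_3+L_4$. Choose origins on them so that momentum conservation reads $\Delta x=\Delta b=0$. Any two of the $b_i$ vary independently, and the $u_{L_i}$ are analytic and nonconstant. We can therefore choose the $b_i$ so that the four values $u_{L_i}(b_i)$ are distinct.

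Average $\Delta\phi$ over collisions near this configuration and near $x_i=0$. Use as weight $\delta(\Delta\eta)$ times a small smooth bump, even under reversal of all the $x_i$. These collisions belong to $D_E$, so the average is $O(\sqrt d)$.

Because the $u_{L_i}$ are distinct, the weight depends smoothly on $E$, and each momentum has a bounded marginal density. The remainders $\phi-I_{L_i}$ and the terms $B_{L_i}x_i$ thus contribute $O(\sqrt d)$.

At $E=0$ the weight is even and each $\eta_i$ is odd, so the average of $\eta_i$ is $O(E)$. By Eq. (7), the $\gamma$ terms are also $O(\sqrt d)$. What remains is
$$
|\alpha_{L_1}+\alpha_{L_2}-\alpha_{L_3}-\alpha_{L_4}|\lesssim\sqrt d .
$$
There are finitely many such relations, so $\alpha$ lies within $O(\sqrt d)$ of an additive function. If $S$ is balanced, Eq. (8) gives $|J_E|\lesssim E\sqrt d=\sqrt{D_E}$. ∎

This completes the proof of the theorem. For our third example it remains to check that $\Gamma_\infty<\infty$. We show that this holds for straight $S$ whenever the Hessian $H$ of $\epsilon$ is nowhere the zero matrix.

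Only critical points of $\Phi$ can cause a divergence. A null vector of the Hessian of $\Phi$ has all four $H_i\,\delta k_i$ equal. Since any three $\delta k_i$ are independent, that Hessian has rank at least $\operatorname{rank}H_i+\operatorname{rank}H_j\ge2$ for $i\ne j$. The analytic Morse lemma with parameters then gives $\Phi=\pm w_1^2\pm w_2^2+\psi(y)$ locally, with $y\in\mathbb R^4$.

Integrating $\delta(\Phi)$ over $w_1,w_2$ gives $O(1+|\ln|\psi||)$, which is integrable unless $\psi\equiv0$. In that case there would be a four-dimensional manifold of critical points of rank two. On it $k_1,k_2,k_3$ would all satisfy $\det H=0$. This is impossible, because $\det H\not\equiv0$ and these conditions define a set of dimension at most three.

In the example, $H=0$ requires $\sin k_x\sin k_y=0$, say $\cos k_x=\pm1$. Then $H_{xx}=0$ forces $\cos k_y=\cos a$, so $H_{yy}\propto\cos a\,(\pm1-\cos a)\ne0$.

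We close with the consequences for experiment and the limits of the result. Two straight Fermi surfaces of the same band would have to intersect, which is impossible at different energies. Among the chemical potentials satisfying our assumptions, **at most one per band** has $\rho\asymp T$ as $T\to0$. Weak-coupling kinetic theory therefore produces no such law over a range of doping. The criterion also depends only on $S$: multiplying $\xi$ by a positive even analytic function preserves case (a). Optical lattices offer two direct tests. Unequal hoppings on the half-filled square lattice keep perfect nesting but should remove the linear law at low temperature. The triangular lattice at $3/2$ particles per site should display it.

All these statements concern the Boltzmann equation at order $U^2$. We have not derived that equation from the Hamiltonian, and Ref. [13] reports quantitative differences between Boltzmann and Kubo calculations at small $U$. At fixed $U$, ordering instabilities may also intervene at sufficiently low temperature. The bounds in (a) and (b) fix the temperature dependence but not the prefactors. The bounds in (c) are one-sided and can be improved for particular bands [7].

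---

[1] P. T. Brown *et al.*, Science **363**, 379 (2019).

[2] T. G. Kiely and E. J. Mueller, "Anomalous Resistivity at Weak Coupling," arXiv:2108.11428.

[3] T. G. Kiely and E. J. Mueller, Phys. Rev. B **104**, 165143 (2021).

[4] J. M. Buhmann, Phys. Rev. B **88**, 245128 (2013).

[5] J. Vučičević, S. Predin, and M. Ferrero, Phys. Rev. B **107**, 155140 (2023).

[6] A. Virosztek and J. Ruvalds, Phys. Rev. B **42**, 4064 (1990).

[7] R. Hlubina and T. M. Rice, Phys. Rev. B **51**, 9253 (1995).

[8] J. M. Ziman, *Electrons and Phonons* (Oxford University Press, 1960).

[9] A. Rosch and N. Andrei, Phys. Rev. Lett. **85**, 1092 (2000).

[10] C. Fefferman, Israel J. Math. **15**, 44 (1973); A. Córdoba, Duke Math. J. **46**, 505 (1979).

[11] H. Grad, "Asymptotic theory of the Boltzmann equation, II," in *Rarefied Gas Dynamics*, Vol. I (Academic Press, 1963).

[12] H. Spohn, "Collisional Invariants for the Phonon Boltzmann Equation," arXiv:math-ph/0605069.

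[13] J. Kovačević, M. Ferrero, and J. Vučičević, arXiv:2501.19118.
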